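\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{\alph{enumi})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathds{R}}
\newcommand{\Zd}{\mathds{Z}^d}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\Ee}{\mathds{E}}
\newcommand{\I}{\mathds{1}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\tb}{t_{\mathrm b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Optimal exponents in heat kernel estimates]{Heat kernel estimates with optimal exponents for non-local Schr\"odinger operators with arbitrary potentials}
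\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ generate a symmetric L\'evy process with the direct jump property. We prove two-sided large-time estimates for the heat kernel of $-L+V$, for every locally bounded $V\geq0$ on every open set. They extend a theorem of Kaleta and Schilling, which requires a regular radial profile for $V$ and loses a factor $\K\geq4$ in the exponent. Here any $\K>1$ is admissible, and $\K=1$ is not. We deduce that every compact semigroup in this class is progressively intrinsically ultracontractive, and we characterize intrinsic ultracontractivity. If the small jumps are of stable type, the estimates extend to small times. For fractional Schr\"odinger operators with confining potentials satisfying a gradient bound, we show that the heat kernel is comparable to one explicit function, at all times and all points.
\end{abstract}

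\maketitle

\section{Introduction, assumptions and main results}\label{sec1}

Let $L$ be the generator of a symmetric L\'evy process $X$ in $\R^d$, $d\geq1$, with L\'evy density $\nu$, and let $u_t(x,y)$ be the kernel of $U_t=e^{-tH}$, where $H=-L+V$. If $V(x)\to\infty$ as $|x|\to\infty$, then $H$ has a ground state $\varphi_0$ with eigenvalue $\lambda_0$. The semigroup is \emph{intrinsically ultracontractive} (IUC) if, for each $t_0>0$,
\begin{equation}\label{eq:iuc}
 u_t(x,y)\asymp e^{-\lambda_0t}\varphi_0(x)\varphi_0(y)\quad\text{for all $t\geq t_0$ and all $x,y$.}
\end{equation}
It is \emph{asymptotically} IUC (aIUC) if this holds for some $t_0$. It is \emph{progressively} IUC (pIUC) if this holds for some $t_0$ in a region $|x|\wedge|y|<r(t)$, where $r(t)\uparrow\infty$.

Kaleta and Schilling \cite{KS20} introduced the last notion and estimated $u_t$ without assuming \eqref{eq:iuc}. They suppose that $\nu$ has the direct jump property, and that $C_6^{-1}g(|x|)\leq V(x)\leq C_6g(|x|)$ near infinity for an increasing $g$ with $g(r+1)\leq C_7g(r)$. Write $j$ for a radial function comparable to $\nu\wedge1$. The main part of \cite[Theorem 1.1]{KS20} says that for large $t$ and $|x|,|y|>R$,
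\begin{gather}\label{eq:KS}
 \frac1C\,\frac{\widetilde F(\K t,x,y)\vee e^{-\lambda_0t}j(x)j(y)}{V(x)V(y)}\leq u_t(x,y)\leq C\,\frac{\widetilde F(t/\K,x,y)\vee e^{-\lambda_0t}j(x)j(y)}{V(x)V(y)},\\
 \notag \widetilde F(\tau,x,y)=\int_{R-1<|a|<|x|\vee|y|}j(x-a)j(a-y)e^{-\tau g(|a|)}\,da,\qquad \K=4C_6C_7^2.
\end{gather}
For the fractional Laplacian and doubling profiles $g$, Chen, Kaleta and Wang \cite{CKW25} later obtained estimates for all $t>0$, again with different constants in the exponents on the two sides. Two-sided bounds for killed jump processes are known under geometric hypotheses, for instance in fat sets \cite{BGR,CKSV} and horn-shaped regions \cite{CKiW}. For arbitrary open sets and potentials, Kwa\'snicki, Mariano, Panzo and Wang \cite{KMPW} recently identified the exponential rate of $U_t\I(x)$ as $t\to\infty$.

Our aim is to remove all regularity conditions on $V$ from \eqref{eq:KS} and to find the best $\K$. Throughout, $D\subset\R^d$ is any non-empty open set, $\tau_D$ is the exit time from $D$, $V\geq0$ is any locally bounded Borel function on $D$, and
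\[
 U_t\phi(x)=e^{-tH}\phi(x)=\Ee^x\Big[e^{-\int_0^tV(X_s)\,ds}\phi(X_t);\ t<\tau_D\Big].
\]
(For potentials bounded below, $V\geq0$ is only a normalization.) The potential appears in \eqref{eq:KS} in two roles, and in general these are played by two different quantities. The factor $1/V$ is replaced by
\[
 v(x):=\int_0^1U_s\I(x)\,ds .
\]
For the exponent, let $Q_z=z+(-1,1)^d$ and $Z=\{z\in\Zd:Q_z\cap D\neq\emptyset\}$, and define the \emph{local ground state energy}
\[
 \Lambda(z):=\inf\big\{\scal{(-L+V)\phi}{\phi}:\ \phi\in C_c^\infty(Q_z\cap D),\ \|\phi\|_2=1\big\},\quad z\in Z.
\]
We set
\[
 F_R(\tau,x,y):=\sum_{z\in Z,\ |z|\geq R}j(x-z)j(z-y)e^{-\tau\Lambda(z)},\qquad F:=F_0 .
\]
We call $H$ \emph{confining} if the operators $U_t$, $t>0$, are compact on $L^2(D)$. This is the case if $V(x)\to\infty$ as $|x|\to\infty$. The assumptions (A1), (A2) in our main theorem concern only the free process; they are stated below.

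\begin{theorem}\label{th:main}
Assume \textup{(A1), (A2)} and let $H$ be confining. Then $\varphi_0\asymp vj$ on $D$. For every $\K>1$ and every sufficiently large $R$ there is a constant $C$ such that
\[
 \frac1C\Big(F_R(\K t,x,y)\vee e^{-\lambda_0t}j(x)j(y)\Big)\leq\frac{u_t(x,y)}{v(x)v(y)}\leq C\Big(F_R(t/\K,x,y)\vee e^{-\lambda_0t}j(x)j(y)\Big)
\]
for all $x,y\in D$ and $t\geq t_\K:=12\K\tb/(\K-1)$.
\end{theorem}

In the setting of \cite{KS20} this gives \eqref{eq:KS} for every $\K>C_6$ (Corollary~\ref{cor:radial}). Both ranges are optimal: Theorem~\ref{th:main} is false for $\K=1$, and \eqref{eq:KS} is false for $\K=C_6$, already for the fractional Laplacian (Example~\ref{ex:log}).

We turn to the assumptions. The process $X$ has the characteristic exponent
\[
 \psi(\xi)=\xi\cdot A\xi+\int(1-\cos(\xi\cdot b))\,\nu(b)\,db,
\]
where $A$ is non-negative definite, $\nu$ is even and $\int\nu=\infty$. Hence each $X_t$, $t>0$, has a density $p_t$ \cite[Theorem 27.7]{Sato}.
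\begin{itemize}
\item[\bfseries(A1)] \textbf{L\'evy density.} There are a radial, radially decreasing function $j:\R^d\to(0,1]$ with $j(0)=1$ and a constant $C_1\geq1$ such that
 \begin{enumerate}
 \item $\nu(x)\geq C_1^{-1}j(x)$ for $x\neq0$, and $\nu(x)\leq C_1j(x)$ for $|x|\geq1$;
 \item $j(x)\leq C_1j(y)$ whenever $|x-y|\leq1$;
 \item $j*j\leq C_1j$ (the \emph{direct jump property}).
 \end{enumerate}
\item[\bfseries(A2)] \textbf{Free transition density.} The function $p_{\tb}$ is bounded for some $\tb>0$.
\end{itemize}
These conditions follow from the conditions with the same names in \cite{KS20}: if $f$ is the profile of $\nu$ used there, take $j(x)=f(|x|\vee1)/f(1)$ and see \cite[Lemma 3.1]{KS20}. Condition (A1.c) is necessary for Theorem~\ref{th:main} (Remark~\ref{rem:djp}).

We call a constant \emph{structural} if it depends only on $d$, $C_1$, $\tb$ and on upper bounds for $\|p_{\tb}\|_\infty$ and $\|A\|+\int(1\wedge|b|^2)\nu(b)\,db$. In particular it does not depend on $D$ or $V$. Behind Theorem~\ref{th:main} is the following uniform estimate, which needs no confinement.

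\begin{theorem}\label{th:uniform}
Assume \textup{(A1), (A2)}. There are structural constants $C,\omega$ such that for all $D$ and $V$, all $t\geq6\tb$ and all $x,y\in D$,
\[
 \frac1C\,F(t+\tb,x,y)\leq\frac{u_t(x,y)}{v(x)v(y)}\leq Ce^{\omega t}F(t-6\tb,x,y).
\]
\end{theorem}

The uniformity allows us to rescale, under one more assumption.
\begin{itemize}
\item[\bfseries(A3)] \textbf{Small jumps of stable type.} We have $A=0$ and $\nu(x)\asymp f(|x|)$, where $f$ is decreasing, $f(s)=s^{-d-\alpha}$ for $s\leq1$ with some $\alpha\in(0,2)$, and (A1) holds with $j(x)=f(|x|\vee1)$.
\end{itemize}
This covers stable, layered, tempered and relativistic stable processes. If $f(s)=s^{-d-\alpha}$ for all $s>0$, we put $I=(0,\infty)$; otherwise $I=(0,T]$ with any fixed $T<\infty$. For $t\in I$ let $q_t(x)=tf(|x|\vee t^{1/\alpha})$. Theorem~\ref{th:alltimes} gives two-sided bounds, with any $\K>1$, for all $t\in I$ and all $D$ and $V$.

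For regular potentials the factor $\K$ can be removed altogether. What prevents this in \eqref{eq:KS} is the denominator $V(x)V(y)$: the potential has to be measured from its value at the intermediate point. For functions $q,W\geq0$ define
\[
 G_t[q,W](x,y):=\int_{\R^d}\frac{q(x-z)\,q(z-y)\,e^{-tW(z)}}{\big(1+t(W(x)-W(z))_+\big)\big(1+t(W(y)-W(z))_+\big)}\,dz .
\]

\begin{theorem}\label{th:exact}
Assume \textup{(A3)} and $D=\R^d$. Let $V\geq1$ be locally Lipschitz, with $V(x)\to\infty$ as $|x|\to\infty$ and $|\nabla V(x)|\leq\beta V(x)/(1+|x|)$ a.e.\ for some $\beta>0$. Then, uniformly in $t\in I$ and $x,y\in\R^d$,
\[
 u_t(x,y)\asymp e^{-\lambda_0t}\,\frac{t\,j(x)}{1+tV(x)}\,\frac{t\,j(y)}{1+tV(y)}+G_t[q_t,V\vee4\lambda_0](x,y).
\]
\end{theorem}

For the fractional Laplacian this holds for all $t>0$. It closes the gap between the exponents in \cite{KS20,CKW25} for potentials such as $(1+|x|)^\gamma$ and $\log^\gamma(e+|x|)$, $\gamma>0$, and $V$ need not be radial. For other L\'evy densities, exponentially decaying ones for example, we do not obtain identical upper and lower bounds uniformly as $t\to\infty$; there our estimates keep the loss described in Theorems~\ref{th:main} and~\ref{th:uniform}.

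As applications we show that every confining $H$ generates a pIUC semigroup, with a threshold $r(t)$ which is optimal for radial increasing potentials, and we characterize aIUC and IUC in terms of $\Lambda$. In \cite{KS20} pIUC is proved under an additional relation between $g$ and $\nu$. Earlier criteria for (a)IUC are in \cite{KK,KL15,CW} for potentials and in \cite{Kw} for killed stable processes. The bound $\varphi_0\asymp vj$ is essentially known in the settings of \cite{KK,KL15,Kw}; our proof does not rely on those results.

We use neither the decomposition of paths along annuli nor the boundary Harnack inequality on which \cite{KS20} is based. The main step is a system of differential inequalities for local $L^2$-norms, which has an explicit supersolution (Lemma~\ref{lem:prop}). Several tools are classical: the non-local IMS localization formula \cite{LY}, Meyer's decomposition of jumps \cite{Me}, and Dynkin's formula for cut-off functions, as used in \cite{BKK}. Local ground state energies are familiar from criteria for discreteness of the spectrum \cite{KoSh}, and $v$ is a variant of the landscape function of \cite{FM}.

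Section~\ref{sec2} collects basic facts, and Section~\ref{sec3} contains two localization estimates. In Section~\ref{sec4} we prove Theorems~\ref{th:main} and~\ref{th:uniform} and apply them to intrinsic ultracontractivity. Section~\ref{sec5} treats radial potentials, optimality, small times and Theorem~\ref{th:exact}.

\begin{notation}
The letters $c,C$ denote positive constants which may change from line to line. Up to the end of Section~\ref{sec:lower} they are structural. We write $j_y=j(\cdot-y)$, and $\scal{\cdot}{\cdot}$ is the scalar product of real $L^2(D)$. Functions on $D$ are extended by zero. If $D=\R^d$, then $V_*(x)$ and $V^*(x)$ are the infimum and the supremum of $V$ over the open ball $B_1(x)$.
\end{notation}

\section{Preliminaries}\label{sec2}

By (A1.a), $\|j\|_1\leq C$. By (A1.b), $j(x)\leq C_1^{1+|x-y|}j(y)$; we will shift the argument of $j$ by bounded amounts without comment. Comparing sums with integrals in (A1.c), we find a structural constant $C_2$ such that for all $x,y\in\R^d$
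\begin{equation}\label{eq:j}
 \sum_{z\in\Zd}j(x-z)\leq C_2,\quad \sum_{z\in\Zd}j(x-z)j(z-y)\leq C_2j(x-y),\quad j(x)j(y)\leq C_2j(x-y).
\end{equation}
The last inequality gives $j(x-z)j(z)\leq C_2j(x)$ and $j(x-z)j(x)\leq C_2j(z)$. Hence
\begin{equation}\label{eq:jmax}
 j(x-z)\big(j(x)\vee j(z)\big)^2\leq C_2j(x)j(z),\quad x,z\in\R^d.
\end{equation}
For $\phi\in C_b^2(\R^d)$ we have $L\phi(a)=\operatorname{tr}(A\nabla^2\phi(a))+\frac12\int(\phi(a+b)+\phi(a-b)-2\phi(a))\nu(b)\,db$. Let $h=\I$ or $h=j_y$. Using Taylor's formula for $|b|<1$ and (A1) for $|b|\geq1$, we get
\begin{equation}\label{eq:L}
 |\phi|+|\nabla\phi|+|\nabla^2\phi|\leq h\quad\Longrightarrow\quad|L\phi|\leq Ch .
\end{equation}

\begin{lemma}\label{lem:free}
Assume \textup{(A1), (A2)}. Then $p_t\leq Cj$ for $2\tb\leq t\leq3\tb$.
\end{lemma}
\begin{proof}
Write $X=X^0+X^1$ with independent summands, where $X^1$ is compound Poisson with L\'evy density $\nu_1=\nu\I_{\{|b|\geq1\}}$. The law of $X_{\tb}$ dominates $e^{-\tb\|\nu_1\|_1}$ times the law of $X^0_{\tb}$. So $X^0_s$ has a density $p^0_s\leq C$ for $s\geq\tb$. Since $\Ee^0e^{\xi\cdot X^0_s}=\exp\big(s\,\xi\cdot A\xi+s\int_{|b|<1}(\cosh(\xi\cdot b)-1)\nu(b)\,db\big)$, Markov's inequality gives
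\[
 p^0_t(x)=p^0_{t/2}*p^0_{t/2}(x)\leq2\|p^0_{t/2}\|_\infty\,\Pp^0\big(|X^0_{t/2}|\geq|x|/2\big)\leq C\,C_1^{-|x|}\leq Cj(x).
\]
Finally $p_t\leq\sum_{n\geq0}\frac{t^n}{n!}\,p_t^0*\nu_1^{*n}\leq Ce^{C_1^2t}j$ by (A1.a,c).
\end{proof}

Let $\mathbf e$ be a standard exponential variable independent of $X$, and set $\zeta=\tau_D\wedge\inf\{t:\int_0^tV(X_s)\,ds\geq\mathbf e\}$. Then $U_t\phi(x)=\Ee^x[\phi(X_t);\,t<\zeta]$. As $U_s\I$ decreases in $s$,
\[
 \Ee^x[\zeta\wedge T]=\int_0^TU_s\I(x)\,ds\asymp v(x),
\]
with constants depending only on $T$.

For $s>0$ the measure $U_s(x,\cdot)$ depends continuously on $x\in D$ in total variation. Indeed, this is true of $\int p_\delta(a-x)U_{s-\delta}(a,\cdot)\,da$, and the difference of the two measures has mass at most $\Pp^x(\zeta\leq\delta)$, which tends to $0$ locally uniformly in $D$ as $\delta\to0$. In particular $v$ is continuous and strictly positive on $D$. We denote by $k_x$ the density of $U_{3\tb}(x,\cdot)$. It is bounded by $\|p_{\tb}\|_\infty$, so $x\mapsto k_x$ is continuous in $L^2(D)$. Thus
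\begin{equation}\label{eq:kernel}
 u_t(x,y)=\scal{k_x}{U_{t-6\tb}k_y},\qquad t\geq6\tb,
\end{equation}
is the continuous symmetric kernel of $U_t$. Some of our bounds are first obtained for almost all $(x,y)$. They extend to all $(x,y)$, with a change of constants, by the continuity of $u_t$ and $v$ and by (A1.b).

The quadratic form of $H$ is the closure of
\[
 \cE(\phi,\phi)=\int\nabla\phi\cdot A\nabla\phi+\frac12\iint(\phi(a)-\phi(b))^2\nu(a-b)\,da\,db+\int V\phi^2,\qquad\phi\in C_c^\infty(D),
\]
see \cite[Sections 4.4 and 6.1]{FOT}. Applied to $Q_z\cap D$, this shows that $\Lambda(z)$ is the bottom of the spectrum for the semigroup $U^z_t$ which is in addition killed on leaving $Q_z$.

\section{Localization estimates}\label{sec3}

Assumptions (A1), (A2) are in force in this section and the next.

\subsection{Occupation times before a stopping time}

\begin{lemma}\label{lem:occ}
Let $\sigma\leq T$ be a stopping time of a filtration in which $X$ is a L\'evy process. With a constant depending in addition on $T$, we have for all $x,y\in\R^d$
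\[
 \Ee^x\sigma\leq C\,\Ee^x\!\int_0^\sigma\I_{B_1(x)}(X_s)\,ds\qquad\text{and}\qquad\Ee^x\!\int_0^\sigma j_y(X_s)\,ds\asymp j(x-y)\,\Ee^x\sigma .
\]
\end{lemma}
\begin{proof}
Let $h$ be the convolution of $\I$ or of $j_y$ with a fixed smooth probability density supported in $B_1(0)$. Then $h$ is comparable to $\I$, resp.\ $j_y$, and its derivatives of order at most two are bounded by $Ch$. Let $\theta$ be a translate of a fixed smooth function, with $0\leq\theta\leq1$, $\theta(x)=0$ and $\theta=1$ outside $B=B_1(x)$. By \eqref{eq:L}, $|L(\theta h)|\leq\kappa h$ for a structural $\kappa$. Dynkin's formula and $1-2\theta\leq2\I_B-1$ give
\begin{align*}
 0\leq\Ee^x\big[e^{-2\kappa\sigma}(\theta h)(X_\sigma)\big]&=\Ee^x\!\int_0^\sigma e^{-2\kappa s}\big(L(\theta h)-2\kappa\theta h\big)(X_s)\,ds\\
 &\leq\kappa\,\Ee^x\!\int_0^\sigma e^{-2\kappa s}\big((2\I_B-1)h\big)(X_s)\,ds .
\end{align*}
Therefore $\Ee^x\int_0^\sigma h(X_s)\,ds\leq2e^{2\kappa T}\,\Ee^x\int_0^\sigma(\I_Bh)(X_s)\,ds$. The first choice of $h$ gives the first assertion. Since $j_y\asymp j(x-y)$ on $B$, the second choice gives the upper bound in the second assertion, and the lower bound follows from the first assertion.
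\end{proof}

\begin{corollary}\label{cor:v}
\begin{enumerate}
\item $k_x\leq Cv(x)j_x$ for all $x\in D$.
\item If $D=\R^d$, then $c/(1+V^*)\leq v\leq C/(1+V_*)$.
\end{enumerate}
\end{corollary}
\begin{proof}
a) For $\phi\geq0$ and $0<s<\tb$, Lemma~\ref{lem:free} gives $U_{3\tb}\phi=U_sU_{3\tb-s}\phi\leq CU_s(j*\phi)$. Integrate over $s$ and apply Lemma~\ref{lem:occ} with $\sigma=\zeta\wedge\tb$. This yields $U_{3\tb}\phi(x)\leq Cv(x)\,j*\phi(x)$.

b) We have $v\leq1$, and Lemma~\ref{lem:occ} shows $V_*(x)v(x)\leq C\,\Ee^x\int_0^\zeta V(X_s)\,ds\leq C\,\Ee\,\mathbf e=C$. Dynkin's formula for the function $\theta$ above gives $\Pp^x(\tau_{B_1(x)}\leq s)\leq\kappa s$. So $U_s\I(x)\geq\frac12e^{-sV^*(x)}$ for $s\leq1/(2\kappa)$, and the lower bound follows by integration.
\end{proof}

\subsection{Evolution of local \boldmath$L^2$\unboldmath-norms}

Fix $\chi\in C_c^\infty((-1,1)^d)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]^d$, and let $\chi_z=\chi(\cdot-z)$. For $\phi\in L^2(D)$ and $x\in\R^d$ put
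\[
 [\phi]_x:=\sum_{w\in Z}j(x-w)\|\chi_w\phi\|_2 .
\]
Splitting $D$ into unit cubes, we see that $\scal{j_x}{|\phi|}\leq C[\phi]_x$ and $\|\phi\|_{L^2(x+[-2,2]^d)}\leq C[\phi]_x$.

\begin{lemma}\label{lem:ims}
There is a structural constant $C_3$ such that for all $z\in Z$ and all $\phi$ in the domain of $\cE$,
\[
 \cE(\phi,\chi_z^2\phi)\geq\Lambda(z)\|\chi_z\phi\|_2^2-C_3[\phi]_z^2 .
\]
\end{lemma}
\begin{proof}
Both sides are continuous in the form norm, so we may take $\phi\in C_c^\infty(D)$. Expanding the products gives the localization formula
\[
 \cE(\phi,\chi_z^2\phi)=\cE(\chi_z\phi,\chi_z\phi)-\int(\nabla\chi_z\cdot A\nabla\chi_z)\phi^2-\frac12\iint(\chi_z(a)-\chi_z(b))^2\phi(a)\phi(b)\nu(a-b)\,da\,db .
\]
The first term on the right is at least $\Lambda(z)\|\chi_z\phi\|_2^2$. The second term and the part $|a-b|\leq1$ of the third are bounded in modulus by $C\|\phi\|^2_{L^2(z+[-2,2]^d)}$, because $(\chi_z(a)-\chi_z(b))^2\leq C|a-b|^2$. In the part $|a-b|>1$, the integrand vanishes unless $a$ or $b$ lies in $Q_z$. This part is therefore bounded by $C\|\phi\|_{L^1(Q_z)}\scal{j_z}{|\phi|}\leq C[\phi]_z^2$.
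\end{proof}

We now fix $\omega:=2C_3C_2^2(1+C_2)^2$. For $\lambda\in[-\infty,\infty)$ let
\begin{gather*}
 \mu(z)=\lambda\vee(\Lambda(z)-\omega),\qquad Z_\lambda=\{z\in Z:\Lambda(z)-\omega<\lambda\},\\
 \Phi^\lambda_t(x,y)=\sum_{w\in Z}j(x-w)j(w-y)e^{-t\mu(w)} .
\end{gather*}
Note that $Z_{-\infty}=\emptyset$ and, by \eqref{eq:j},
\begin{equation}\label{eq:Phi}
 \Phi^{-\infty}_t(x,y)=e^{\omega t}F(t,x,y),\qquad\Phi^\lambda_t(x,y)\leq C_2e^{-\lambda t}j(x-y)\quad(\lambda\in\R).
\end{equation}

\begin{lemma}\label{lem:prop}
Let $\lambda\in[-\infty,\infty)$, $y\in\R^d$, $M>0$ and $\phi\in L^2(D)$. Suppose that
\begin{enumerate}
\item $\|\chi_z\phi\|_2\leq Mj(z-y)$ for all $z\in Z$;
\item $\|\chi_zU_t\phi\|_2\leq Me^{-\lambda t}j(z-y)$ for all $z\in Z_\lambda$ and $t\geq0$.
\end{enumerate}
Then $\scal{j_x}{|U_t\phi|}\leq CM\,\Phi_t^\lambda(x,y)$ for all $t\geq0$ and $x\in\R^d$.
\end{lemma}
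\begin{proof}
Let $n_z(t)=\|\chi_zU_t\phi\|_2$. For $\delta>0$ set
\[
 \Psi_t(z)=\Phi_t^\lambda(z,y)+\delta e^{\omega t},\qquad N=\sup_{t\geq0,\ z\in Z}\frac{n_z(t)}{\Psi_t(z)}\leq\frac{\|\phi\|_2}{\delta}<\infty .
\]
For $z\in Z$ the term $w=z$ of the sum shows
\begin{equation}\label{eq:diag}
 j(z-y)e^{-t\mu(z)}\leq\Phi_t^\lambda(z,y).
\end{equation}
So b) gives $n_z(t)\leq M\Psi_t(z)$ for $z\in Z_\lambda$.

Let $z\in Z\setminus Z_\lambda$, so that $\Lambda(z)=\mu(z)+\omega$. The function $n_z^2$ is continuous on $[0,\infty)$, and for $t>0$ its derivative is $-2\cE(U_t\phi,\chi_z^2U_t\phi)$. By \eqref{eq:j} we have $[U_s\phi]_z\leq C_2N\Psi_s(z)$. Hence Lemma~\ref{lem:ims} yields
\begin{equation}\label{eq:ode}
 n_z(t)^2\leq e^{-2t\Lambda(z)}n_z(0)^2+2C_3C_2^2N^2\int_0^t\big(e^{-(t-s)\Lambda(z)}\Psi_s(z)\big)^2\,ds .
\end{equation}
For $0\leq s\leq t$ we have $e^{-(t-s)\mu(z)-s\mu(w)}\leq e^{-t\mu(w)}+e^{-t\mu(z)}$. With \eqref{eq:j} and \eqref{eq:diag} this gives
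\[
 e^{-(t-s)\mu(z)}\Phi_s^\lambda(z,y)\leq\Phi_t^\lambda(z,y)+C_2j(z-y)e^{-t\mu(z)}\leq(1+C_2)\Phi_t^\lambda(z,y).
\]
As $\Lambda(z)\geq0$, it follows that $e^{-(t-s)\Lambda(z)}\Psi_s(z)\leq(1+C_2)e^{-\omega(t-s)}\Psi_t(z)$. We insert this into \eqref{eq:ode} and use a), \eqref{eq:diag} and the definition of $\omega$. The result is
\[
 n_z(t)^2\leq\big(M^2+\tfrac12N^2\big)\Psi_t(z)^2 .
\]
Thus $N^2\leq2M^2$. Letting $\delta\to0$ we obtain $n_z(t)\leq\sqrt2M\Phi_t^\lambda(z,y)$ for all $z\in Z$. By \eqref{eq:j}, $\scal{j_x}{|U_t\phi|}\leq C[U_t\phi]_x\leq CM\Phi_t^\lambda(x,y)$.
\end{proof}

\section{Estimates of the heat kernel for general potentials}\label{sec4}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:uniform}]
By Corollary~\ref{cor:v}.a), Lemma~\ref{lem:prop} applies with $\lambda=-\infty$, $\phi=k_y$ and $M=Cv(y)$. From \eqref{eq:kernel} and \eqref{eq:Phi} we get
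\[
 u_t(x,y)\leq Cv(x)\scal{j_x}{U_{t-6\tb}k_y}\leq Cv(x)v(y)e^{\omega t}F(t-6\tb,x,y).\qedhere
\]
\end{proof}

\subsection{The lower bound}\label{sec:lower}

\begin{lemma}\label{lem:low}
For all $\tau\geq0$ and $a,b\in\R^d$ we have $\scal{j_a}{U_\tau j_b}\geq cF(\tau+\tb,a,b)$.
\end{lemma}
\begin{proof}
Let $z\in Z$. The operator $U^z_{\tb}$ has a bounded kernel on a bounded set, so it is compact. Hence $\Lambda(z)$ is an eigenvalue, with a normalized eigenfunction $\phi\geq0$. We have $e^{-\tb\Lambda(z)}=\scal{\phi}{U^z_{\tb}\phi}\leq\|p_{\tb}\|_\infty\|\phi\|_1^2$. By the spectral theorem,
\[
 \scal{\I_{Q_z}}{U_\tau^z\I_{Q_z}}\geq e^{-\tau\Lambda(z)}\|\phi\|_1^2\geq ce^{-(\tau+\tb)\Lambda(z)} .
\]
Each point lies in at most $2^d$ of the cubes $Q_z$. Therefore
\[
 \scal{j_a}{U_\tau j_b}\geq2^{-d}\sum_{z\in Z}\scal{\I_{Q_z}j_a}{U^z_\tau(\I_{Q_z}j_b)}\geq c\sum_{z\in Z}j(a-z)j(z-b)e^{-(\tau+\tb)\Lambda(z)} .\qedhere
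\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:uniform}]
By (A1.a) we can write $X=X'+Y$ with independent symmetric L\'evy processes, where $Y$ is compound Poisson with L\'evy density $j/C_1$. Let $\sigma_1$ be the first jump time of $Y$. Put $U'_t\phi(x)=\Ee^x[\phi(X_t);\,t<\zeta\wedge\sigma_1]$ and $J\phi=C_1^{-1}\I_D\,(j*\phi)$. The operator $U_t'$ is symmetric, being a multiple of the Feynman--Kac operator of $X'$. Conditioning on $\sigma_1$, and then taking adjoints, we get
\begin{equation}\label{eq:meyer}
 U_t=U'_t+\int_0^tU'_sJU_{t-s}\,ds=U'_t+\int_0^tU_{t-r}JU'_r\,dr .
\end{equation}
Substituting the second formula into the first gives, as an inequality between kernels,
\[
 U_t\geq\int_0^{\tb}\!\!\int_0^{\tb}U'_s\,JU_{t-s-r}J\,U'_r\,dr\,ds .
\]
By Lemma~\ref{lem:low}, the kernel of $JU_{t-s-r}J$ is at least $cF(t+\tb,\cdot,\cdot)$. So for almost all $(x,y)$
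\[
 u_t(x,y)\geq c\sum_{z\in Z}e^{-(t+\tb)\Lambda(z)}\int_0^{\tb}U'_sj_z(x)\,ds\int_0^{\tb}U'_rj_z(y)\,dr .
\]
Lemma~\ref{lem:occ} with $\sigma=\zeta\wedge\sigma_1\wedge\tb$ shows $\int_0^{\tb}U'_sj_z(x)\,ds\geq cj(x-z)\int_0^{\tb}U'_s\I(x)\,ds$. Finally, the first formula in \eqref{eq:meyer} gives
\[
 cv(x)\leq\int_0^{\tb}U_s\I(x)\,ds\leq\big(1+\tb\|j\|_1\big)\int_0^{\tb}U'_s\I(x)\,ds .\qedhere
\]
\end{proof}

\subsection{Two-sided estimates in the confining case}

From now on constants may depend on $D$ and $V$, unless we say otherwise. Let $H$ be confining. Then $\{z\in Z:\Lambda(z)<m\}$ is finite for every $m$. Otherwise there would be infinitely many normalized functions with disjoint supports and bounded energy, contradicting compactness. Since $u_t>0$ by Theorem~\ref{th:uniform}, the eigenvalue $\lambda_0$ is simple, and its normalized eigenfunction $\varphi_0(x)=e^{3\tb\lambda_0}\scal{k_x}{\varphi_0}$ is continuous and strictly positive. Also $\Lambda\geq\lambda_0=\cE(\varphi_0,\varphi_0)>0$. Let $\lambda_1>\lambda_0$ be the next eigenvalue.

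\begin{theorem}\label{th:expansion}
Assume \textup{(A1), (A2)} and let $H$ be confining. Then $\varphi_0\asymp vj$. For all $t\geq6\tb$ and $x,y\in D$,
\begin{equation}\label{eq:rough}
 ce^{-\lambda_0t}\varphi_0(x)\varphi_0(y)\leq u_t(x,y)\leq Ce^{-\lambda_0t}v(x)v(y)j(x-y),
\end{equation}
and for every $R\geq0$, with a constant depending on $R$,
\begin{equation}\label{eq:expansion}
 \big|u_t(x,y)-e^{-\lambda_0t}\varphi_0(x)\varphi_0(y)\big|\leq Cv(x)v(y)\Big(e^{-\lambda_1t}j(x)j(y)+e^{\omega t}F_R(t-6\tb,x,y)\Big).
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: the ground state.} Apply Lemma~\ref{lem:prop} with $\lambda=\lambda_0$, $y=0$ and $\phi=j\I_D$. Hypothesis b) holds because $Z_{\lambda_0}$ is finite and $\|U_t\phi\|_2\leq e^{-\lambda_0t}\|\phi\|_2$. By \eqref{eq:Phi}, $\scal{j_x}{e^{\lambda_0t}U_t\phi}\leq Cj(x)$. Letting $t\to\infty$ gives $\scal{j_x}{\varphi_0}\leq Cj(x)$, and Corollary~\ref{cor:v}.a) yields $\varphi_0\leq Cvj$.

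Keeping one term of $F$ in Theorem~\ref{th:uniform}, we get $u_{6\tb}(x,y)\geq cv(x)j(x)v(y)j(y)$. Integration against $\varphi_0(y)$ shows $\varphi_0\geq cvj$. We also get $u_{6\tb}(x,y)\geq c\varphi_0(x)\varphi_0(y)$, and applying $U_{t-6\tb}$ gives the lower bound in \eqref{eq:rough}.

\emph{Step 2: the remainder.} Let $\Pi$ be the orthogonal projection onto $\varphi_0^\perp$. Take $w$ in the finite set $Z_{\lambda_1}$ and $h\in L^2(D)$ with $\|h\|_2=1$, and put $\phi=\Pi(\chi_wh)$. Then $\|\chi_z\phi\|_2\leq Cj(z)$ by Step 1, and $\|U_t\phi\|_2\leq e^{-\lambda_1t}$. So Lemma~\ref{lem:prop} applies with $\lambda=\lambda_1$, with the point $0$ in place of $y$, and with $M$ independent of $w$ and $h$. For every $y\in D$ it gives
\[
 |\scal{h}{\chi_wU_t\Pi k_y}|=|\scal{U_t\phi}{k_y}|\leq Cv(y)\scal{j_y}{|U_t\phi|}\leq Cv(y)e^{-\lambda_1t}j(y)\leq Cv(y)e^{-\lambda_1t}j(w-y).
\]
Taking the supremum over $h$, we see that $\Pi k_y$ satisfies hypothesis b) of Lemma~\ref{lem:prop} with $\lambda=\lambda_1$ and $M=Cv(y)$. It satisfies a) as well, since
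\[
 |\Pi k_y|\leq k_y+\varphi_0(y)\varphi_0\leq Cv(y)\big(j_y+j(y)j\big)\leq Cv(y)j_y
\]
by \eqref{eq:j}. A further application of the lemma yields
\[
 \big|u_t(x,y)-e^{-\lambda_0t}\varphi_0(x)\varphi_0(y)\big|=|\scal{k_x}{U_{t-6\tb}\Pi k_y}|\leq Cv(x)v(y)\Phi^{\lambda_1}_{t-6\tb}(x,y).
\]
With \eqref{eq:Phi} and \eqref{eq:j} this proves the upper bound in \eqref{eq:rough}. To get \eqref{eq:expansion}, use $\mu(w)\geq\lambda_1$ for the finitely many terms with $|w|<R$, and $\mu(w)\geq\Lambda(w)-\omega$ for the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\varepsilon=\frac12(1-1/\K)$ and $t\geq t_\K$, so that $6\tb\leq\varepsilon t$ and $t+\tb\leq\K t$. The lower bound follows from Theorem~\ref{th:uniform} and \eqref{eq:rough}. Let $R$ be so large that $\varepsilon\Lambda(z)\geq\omega+\lambda_1$ for $|z|\geq R$. Then, term by term,
\begin{equation}\label{eq:absorb}
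 e^{\omega t}F_R(t-6\tb,x,y)\leq e^{-\lambda_1t}F_R(t/\K,x,y),
\end{equation}
and the upper bound follows from \eqref{eq:expansion}.
\end{proof}

\begin{remark}\label{rem:djp}
Suppose that (A1.a,b) and (A2) hold but (A1.c) fails. Then Theorem~\ref{th:main} fails for some potential with $V\to\infty$ on $D=\R^d$. Indeed, choose $x_n$ with $j*j(x_n)\geq e^{n^2}j(x_n)$. Considering the event that the process $Y$ of Section~\ref{sec:lower} jumps exactly twice up to time $1$, we see that $\Pp^x(|X_1|<1)\geq2c\,j*j(x)$. Choose $R_n\uparrow\infty$ with $\Pp^{x_n}(|X_1|<1,\ \tau_{B_{R_n}(0)}>1)\geq c\,j*j(x_n)$, and let $V(x)=\min\{n:|x|<R_n\}$. Then $\varphi_0(x_n)=e^{\lambda_0}U_1\varphi_0(x_n)\geq c'e^{n^2-n}j(x_n)$, while $v\leq1$. For decaying potentials a necessity result of this kind is in \cite{KL17}.
\end{remark}

\subsection{Applications to intrinsic ultracontractivity}

With $\inf\emptyset=\infty$, define
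\[
 \Lambda_*(r)=\inf\{\Lambda(z):z\in Z,\ |z|\geq r\},\qquad\rho(\tau)=\inf\big\{|a|:a\in\R^d,\ \tau\Lambda_*(|a|)<2|\log j(a)|\big\}.
\]
Since $\Lambda_*\geq\lambda_0>0$, the function $\rho$ increases to infinity. If $D=\R^d$, then
\begin{equation}\label{eq:LV}
 \inf_{Q_z}V\leq\Lambda(z)\leq\sup_{Q_z}V+\Lambda^0,
\end{equation}
where $\Lambda^0$ is the value of $\Lambda$ for $V=0$.

\begin{corollary}\label{cor:piuc}
Assume \textup{(A1), (A2)}, let $H$ be confining and let $\K>1$.
\begin{enumerate}
\item The semigroup is pIUC. More precisely, for $t\geq t_\K$ and $|x|\wedge|y|<\rho(t/\K)$,
\[
 \left|\frac{e^{\lambda_0t}u_t(x,y)}{\varphi_0(x)\varphi_0(y)}-1\right|\leq Ce^{-(\lambda_1-\lambda_0)t}.
\]
\item Let $D=\R^d$ and $V(x)=g(|x|)$ with $g$ increasing, and suppose that $\rho$ is finite. Then
\[
 \lim_{t\to\infty}\ \sup_{|x|<\rho(\K t)}\frac{e^{\lambda_0t}u_t(x,x)}{\varphi_0(x)^2}=\infty .
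\]
\end{enumerate}
\end{corollary}
\begin{proof}
a) By symmetry let $|x|<\rho(\tau)$, where $\tau=t/\K$. For $z\in Z$ we have $\Lambda(z)\geq\Lambda_*(|x|\wedge|z|)$, and so $e^{-\tau\Lambda(z)}\leq(j(x)\vee j(z))^2$. By \eqref{eq:jmax} and \eqref{eq:j}, $F(\tau,x,y)\leq C_2^2j(x)j(y)$. Now use \eqref{eq:expansion} and \eqref{eq:absorb}. The lower bound required for pIUC is in \eqref{eq:rough}.

b) For large $t$ choose $a$ with $\rho(\K t)\leq|a|\leq\rho(\K t)+1$ and $\K t\Lambda_*(|a|)<2|\log j(a)|$. Choose $z\in\Zd$ with $|z|\leq|a|-2\sqrt d$ and $|z-a|\leq3\sqrt d$. Then $|z|<\rho(\K t)$, and \eqref{eq:LV} gives $\Lambda(z)\leq g(|a|-\sqrt d)+\Lambda^0\leq\Lambda_*(|a|)+\Lambda^0$. By Theorem~\ref{th:uniform},
\[
 \frac{u_t(z,z)}{\varphi_0(z)^2}\geq c\,\frac{e^{-(t+\tb)\Lambda(z)}}{j(a)^2}\geq c\exp\Big(\K t\Lambda_*(|a|)-(t+\tb)\big(\Lambda_*(|a|)+\Lambda^0\big)\Big).
\]
This tends to infinity with $t$, because $\Lambda_*(|a|)$ does.
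\end{proof}

\begin{corollary}\label{cor:iuc}
Assume \textup{(A1), (A2)} and let $H$ be confining. Put
\[
 t^*=\limsup_{z\in Z,\ |z|\to\infty}\frac{2|\log j(z)|}{\Lambda(z)},
\]
with $t^*=0$ if $Z$ is finite. The function $u_t(x,y)/(\varphi_0(x)\varphi_0(y))$ is bounded if $t>t^*+6\tb$, and unbounded if $6\tb\leq t<t^*-\tb$. Thus aIUC is equivalent to $t^*<\infty$. If $p_t$ is bounded for every $t>0$, then IUC is equivalent to $t^*=0$.
\end{corollary}
\begin{proof}
If $t>t^*+6\tb$, then $e^{-(t-6\tb)\Lambda(z)}\leq Cj(z)^2$ on $Z$. So $F(t-6\tb,x,y)\leq Cj(x)j(y)$ by \eqref{eq:jmax} and \eqref{eq:j}, and Theorem~\ref{th:uniform} gives boundedness. For $x\in Q_z\cap D$ the same theorem gives $u_t(x,x)/\varphi_0(x)^2\geq ce^{-(t+\tb)\Lambda(z)}j(z)^{-2}$, which is unbounded if $t+\tb<t^*$. Finally, boundedness at one time $t_0\geq6\tb$ implies \eqref{eq:iuc}, by the semigroup property and \eqref{eq:rough}.
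\end{proof}

\section{Applications to specific classes of potentials and processes}\label{sec5}

\subsection{Radial profiles and optimality of the exponent}

\begin{corollary}\label{cor:radial}
Assume \textup{(A1), (A2)} and $D=\R^d$. Let $C_6^{-1}g(|x|)\leq V(x)\leq C_6g(|x|)$ for large $|x|$, where $g$ increases to infinity, and let $\K>C_6$. If $R$ is large, then \eqref{eq:KS} holds for all large $t$ and all $|x|,|y|>R$, with $v$ in place of $1/V$. If also $g(r+1)\leq C_7g(r)$ for large $r$, then \eqref{eq:KS} holds as stated.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main} with some $\K'\in(1,\K/C_6)$. If $|z|$ is large, \eqref{eq:LV} gives $\Lambda(z)/\K'\geq g(|a|)/\K$ for all $a$ in the unit ball centred at $z-(\sqrt d+1)z/|z|$. These balls have bounded overlap. Conversely, for large $|a|$ there is $z\in\Zd$ with $|z-a|\leq2\sqrt d$ and $|z|\leq|a|-\sqrt d$, and then $\K'\Lambda(z)\leq\K g(|a|)$.

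So the sums $F_R(\K't,x,y)$ and $F_R(t/\K',x,y)$ in the two bounds may be replaced by $\int_{|a|>R-1}j(x-a)j(a-y)e^{-\tau g(|a|)}\,da$ with $\tau=\K t$ and $\tau=t/\K$, respectively. The discrepancy comes from points within distance $2\sqrt d+2$ of the sphere of radius $R$. For large $R$ they contribute at most $Ce^{-\lambda_0t}j(x)j(y)$.

Let $|y|\leq|x|$. The integral over $|a|\geq|x|$ is at most $C_1j(x-y)e^{-\tau g(|x|)}$. This is bounded by a constant times the integral over $B_{1/2}(x-\frac{x}{2|x|})$, so we may restrict to $|a|<|x|$. The last assertion follows from Corollary~\ref{cor:v}.b).
\end{proof}

\begin{example}\label{ex:log}
Let $L=-(-\Delta)^{\alpha/2}$ and $V(x)=\log^\gamma(e+|x|)$ with $0<\gamma<1$. Then $\Lambda=V+O(1)$ by \eqref{eq:LV}, and
\[
 \log\rho(\tau)\sim\Big(\frac{\tau}{2(d+\alpha)}\Big)^{1/(1-\gamma)},\qquad\tau\to\infty .
\]
By Corollary~\ref{cor:piuc}, the constant $2$ is the exact one for the pIUC region. The corresponding constant in \cite[Section 5.4]{KS20} is larger than $12$.

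Now fix any $t>0$. Since $V(x)-V(z)\leq\log^\gamma(1+|x-z|)$, we have
\[
 F(t,x,x)\leq Ce^{-tV(x)}\sum_{z\in\Zd}j(x-z)^2e^{t\log^\gamma(1+|x-z|)}\leq Ce^{-tV(x)},
\]
and also $j(x)^2\leq Ce^{-tV(x)}$. The upper bound of Theorem~\ref{th:main} with $\K=1$ would therefore give $u_t(x,x)\leq CV(x)^{-2}e^{-tV(x)}$. But $V$ is Lipschitz, so Lemma~\ref{lem:levels} below, with the integral restricted to $B_1(x)$, shows $u_t(x,x)\geq ce^{-tV(x)}$. Hence $\K=1$ fails at every time $t$. The same computation with $g(|x|)=C_6V(x)$ shows that \eqref{eq:KS} fails for $\K=C_6$.
\end{example}

\subsection{Decomposition by the levels of the potential}

The next lemma has no loss in the time variable. It comes from applying Theorem~\ref{th:uniform} to all the potentials $(V-m)_+$ at once.

\begin{lemma}\label{lem:levels}
Assume \textup{(A1), (A2)} and $D=\R^d$, and fix $t\geq18\tb$. Then
\[
 c\,G_t[j,V^*]\leq u_t\leq C\,G_t[j,V_*],
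\]
with constants which are structural apart from their dependence on $t$.
\end{lemma}
\begin{proof}
Let $U^m_s$, $u^m_s$, $v^m$ and $\Lambda^m$ belong to the potential $(V-m)_+$. For each path, the function $m\mapsto\exp(-\int_0^tV(X_s)\vee m\,ds)$ is Lipschitz on $[0,\infty)$ and tends to $0$ at infinity. Its logarithmic derivative is $-\int_0^t\I_{\{V<m\}}(X_s)\,ds$ for almost all $m$. Integrating its derivative and using the Markov property, we get
\begin{equation}\label{eq:levels}
 U_t=\int_0^\infty e^{-tm}\int_0^tU^m_s\,\I_{\{V<m\}}\,U^m_{t-s}\,ds\,dm .
\end{equation}

\emph{Upper bound.} For $s\leq t/2$, Theorem~\ref{th:uniform} and \eqref{eq:j} give $u^m_{t-s}(a,y)\leq Cv^m(y)j(a-y)$. If $V(a)<m$, then $V_*<m$ on $B_1(a)$. Hence
\[
 \I_{\{V<m\}}(a)\,u^m_{t-s}(a,y)\leq Cv^m(y)\int_{\{V_*<m\}}j_z(a)j(z-y)\,dz .
\]
Lemma~\ref{lem:occ} shows $\int_0^{t/2}U^m_sj_z(x)\,ds\leq Cv^m(x)j(x-z)$. The range $s\geq t/2$ is treated symmetrically. Thus
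\[
 u_t(x,y)\leq C\int j(x-z)j(z-y)\int_{V_*(z)}^\infty e^{-tm}v^m(x)v^m(y)\,dm\,dz .
\]
For $m\geq V_*(z)$, Corollary~\ref{cor:v}.b) gives
\[
 v^m(x)\leq\frac{C}{1+(V_*(x)-m)_+}\leq\frac{C\,(1+m-V_*(z))}{1+(V_*(x)-V_*(z))_+},
\]
and likewise for $y$. It remains to integrate over $m$.

\emph{Lower bound.} Let $V^*(z)<m<V^*(z)+1$. Then $(V-m)_+=0$ on $B_1(z)$, so $v^m(z)\geq c$. A lattice point $w$ nearest to $z$ satisfies $B_{1/2}(z)\subset Q_w$, so $\Lambda^m(w)\leq C$. For $t/3\leq s\leq2t/3$, Theorem~\ref{th:uniform} and Corollary~\ref{cor:v}.b) now give
\[
 u^m_s(x,z)\geq cv^m(x)j(x-z)\geq\frac{c\,j(x-z)}{1+(V^*(x)-V^*(z))_+},
\]
and likewise for $u^m_{t-s}(z,y)$. Restrict \eqref{eq:levels} to these values of $s$, $z$ and $m$.
\end{proof}

\subsection{Small jumps of stable type}

For the rest of the paper we assume (A3), and for $t\in I$ we write $r=t^{1/\alpha}$. From now on $V_*(x)$ and $V^*(x)$ refer to the ball $B_r(x)$. Define $\Lambda_t(z)$ in the same way as $\Lambda(z)$, but with the cube $z+(-r,r)^d$. Set
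\[
 v_t(x)=\frac1t\int_0^tU_s\I(x)\,ds,\qquad F^{(t)}(\tau,x,y)=r^d\sum_zq_t(x-z)q_t(z-y)e^{-\tau\Lambda_t(z)},
\]
where the sum runs over those $z\in r\Zd$ whose cube meets $D$.

\begin{theorem}\label{th:alltimes}
Assume \textup{(A3)} and let $\K>1$. There is a constant $C$, independent of $D$ and $V$, such that for all $t\in I$ and $x,y\in D$
\[
 \frac1C\,F^{(t)}(\K t,x,y)\leq\frac{u_t(x,y)}{v_t(x)v_t(y)}\leq C\,F^{(t)}(t/\K,x,y).
\]
If $D=\R^d$, then also
\begin{equation}\label{eq:G}
 C^{-1}G_t[q_t,V^*]\leq u_t\leq C\,G_t[q_t,V_*],\qquad t\in I .
\end{equation}
\end{theorem}
\begin{proof}
The process $(r^{-1}X_{ts})_{s\geq0}$ has the L\'evy density $\nu^{(r)}(x)=r^{d+\alpha}\nu(rx)$. We check (A1) and (A2) for it, uniformly in $t\in I$, with $j^{(r)}(x)=f(r(|x|\vee1))/f(r)$.

Since $f(r)\asymp r^{-d-\alpha}$, we have $\nu^{(r)}(x)\asymp f(r|x|)/f(r)$, which gives (A1.a). Moreover $r^{-d}j^{(r)}(x/r)\asymp q_t(x)$ and $\|q_t\|_1\leq C$. Conditions (A1.b) and (A1.c) amount to
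\[
 f(s)\leq Cf(s+r)\quad(s\geq r)\qquad\text{and}\qquad q_t*q_t(x)\leq Cq_t(x).
\]
Note that $q_t*q_t(x)\leq2\|q_t\|_1q_t(x/2)$. If $I=(0,\infty)$, both inequalities therefore follow from the doubling property of $f$. If $I=(0,T]$, the same argument covers $s\leq1$ and $|x|\leq2$. For $s>1$ we use (A1.b) for $j$. For $|x|>2$ we use that $q_t\asymp tj$ outside the unit ball. The part of $\int q_t(x-a)q_t(a)\,da$ with $|a|\wedge|x-a|\leq1$ is at most $C\|q_t\|_1q_t(x)$, and the rest is at most $Ct^2j*j(x)\leq Cq_t(x)$.

Finally, $\nu^{(r)}(x)\asymp|x|^{-d-\alpha}$ for $|x|\leq1$. Hence $\int(1\wedge|b|^2)\nu^{(r)}(b)\,db\leq C$, and the characteristic exponent is at least $c|\xi|^\alpha$ for $|\xi|\geq1$. So (A2) holds uniformly, for any prescribed $\tb>0$.

The kernel $r^du_t(rx,ry)$ is the heat kernel at time $1$ for the rescaled process, the set $r^{-1}D$ and the potential $tV(r\,\cdot)$. Choose $\tb\leq\frac1{18}$ with $1+\tb\leq\K$ and $1-6\tb\geq1/\K$, and apply Theorem~\ref{th:uniform} and Lemma~\ref{lem:levels}.
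\end{proof}

\subsection{Identical upper and lower bounds}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Let $W=V\vee4\lambda_0$, which satisfies the same gradient bound as $V$. Objects belonging to $W$ carry the superscript $W$. Put
\[
 \Gamma_t(x,y)=e^{-\lambda_0t}\,\frac{t\,j(x)}{1+tV(x)}\,\frac{t\,j(y)}{1+tV(y)} .
\]
Integrating the gradient bound along a segment gives
\begin{equation}\label{eq:poly}
 W(a)\leq(1+|a-b|)^{2\beta}\,W(b),\qquad a,b\in\R^d,
\end{equation}
and the same for $V$.

\emph{Step 1: $u_t\asymp\Gamma_t+u_t^W$.} Clearly $u_t^W\leq u_t$. The function $W-V$ is bounded and vanishes outside a compact set $S$. Let first $t\leq1$. Then $u_t\leq Cu_t^W$. Also $u_t\geq c\Gamma_t$: restrict the integral in the lower bound \eqref{eq:G} to $|z|<1$, and use $q_t\geq tj$ and $V^*\leq CV$.

Let $t\geq1$, and take $\tb=\frac1{12}$. Theorem~\ref{th:expansion} and Corollary~\ref{cor:v}.b) give $\varphi_0\asymp\varphi_0^W\asymp j/V$. So $\Gamma_t(x,y)\asymp e^{-\lambda_0t}\varphi_0(x)\varphi_0(y)\leq Cu_t(x,y)$. For the upper bound we use Duhamel's formula
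\[
 U_t-U_t^W=\int_0^tU_s(W-V)U^W_{t-s}\,ds .
\]
If $s\leq t/2$ and $a\in S$, then \eqref{eq:rough} gives $u^W_{t-s}(a,y)\leq Ce^{-\lambda_0^W(t-s)}\varphi_0(y)$. Moreover $U_s\I_S\leq CU_s\varphi_0=Ce^{-\lambda_0s}\varphi_0$. So the kernel of the integrand is at most $Ce^{-\lambda_0s-\lambda_0^W(t-s)}\varphi_0(x)\varphi_0(y)$. The same bound holds for $s\geq t/2$, by exchanging the roles of the two semigroups. Since $\lambda_0^W\geq4\lambda_0>\lambda_0$, integration yields $u_t-u_t^W\leq C\Gamma_t$.

In view of Step 1 and of \eqref{eq:G} for $W$, it remains to prove
\begin{equation}\label{eq:goal}
 G_t[q_t,W_1]\leq C\big(\Gamma_t+G_t[q_t,W_2]\big)\qquad\text{for all }W_1,W_2\in\{W_*,W,W^*\}.
\end{equation}
By symmetry let $|x|\leq|y|$. With a constant $N\geq8$ to be chosen, put
\[
 \ell(a)=1+|\log t|+|\log j(a)|,\qquad E=\big\{z:\ tW_*(z)\leq N\big(\ell(x)\wedge\ell(z)\big)\big\}.
\]

\emph{Step 2: the integral over the complement of $E$.} By the definition of $q_t$ and by \eqref{eq:poly}, there is $k=k(d,\alpha,\beta)$ such that
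\[
 q_t\leq Ce^{k|\log t|}\,tj\qquad\text{and}\qquad1+tV\leq Ce^{k|\log t|}(1+tW_*).
\]
We also have $1+tW_1(x)\leq\big(1+t(W_1(x)-W_1(z))_+\big)\big(1+tW_1(z)\big)$, likewise for $y$, and $(1+s)^2e^{-s}\leq Ce^{-s/2}$ for $s\geq0$. So the integrand of $G_t[q_t,W_1]$ is at most
\[
 Ce^{4k|\log t|}\,\frac{t\,j(x-z)}{1+tV(x)}\,\frac{t\,j(z-y)}{1+tV(y)}\,e^{-tW_*(z)/2}.
\]
Since $W_*\geq4\lambda_0$, for $z\notin E$ the last factor is at most $e^{-\lambda_0t}e^{-N|\log t|/4}(j(x)\vee j(z))^2$. We fix $N=8\vee16k$. By \eqref{eq:jmax} and (A1.c), the integral over $\R^d\setminus E$ is at most $C\Gamma_t(x,y)$.

\emph{Step 3: the integral over $E$.} We first show that for $a\in\R^d$
\begin{equation}\label{eq:osc}
 t\leq N\ell(a)\quad\Longrightarrow\quad W^*(a)-W_*(a)\leq C\,\frac{W_*(a)}{\ell(a)} .
\end{equation}
Under this hypothesis we have $r\ell(a)\leq C(1+|a|)$, and $1+|b|\geq c(1+|a|)$ for $b\in B_r(a)$. If $t$ stays bounded, this holds because $r$ and $r|\log t|$ are bounded and $|\log j(a)|\leq C(1+|a|)$. If $I=(0,\infty)$ and $t\geq1$, it holds because the hypothesis forces $t+\ell(a)\leq C\log(2+|a|)$. The gradient bound now gives $\log(W^*(a)/W_*(a))\leq Cr/(1+|a|)\leq C/\ell(a)$. Since $\ell\geq1$, this proves \eqref{eq:osc}.

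Let $z\in E$. As $W\geq1$ and $\ell(x)\leq\ell(y)$, we have $t\leq tW_*(z)\leq N\ell(a)$ for each $a\in\{x,y,z\}$. So \eqref{eq:osc} applies at these three points. At $z$ it gives $t(W^*(z)-W_*(z))\leq C$. For $a\in\{x,y\}$ there are two cases.

\emph{Case 1:} $tW_*(a)\leq2N\ell(a)$. Then also $t(W^*(a)-W_*(a))\leq C$, and therefore
\[
 1+t(W_i(a)-W_i(z))_+\asymp1+t(W(a)-W(z))_+,\qquad i=1,2 .
\]

\emph{Case 2:} $tW_*(a)>2N\ell(a)$. Then $W_*(a)\geq2W_*(z)$, and $W^*(a)\leq CW_*(a)$ by \eqref{eq:osc}. Therefore
\[
 1+t(W_i(a)-W_i(z))_+\asymp1+t(W_i(a)-W_*(z))\asymp1+tW(a),\qquad i=1,2 .
\]
Thus the integrands of $G_t[q_t,W_1]$ and $G_t[q_t,W_2]$ are comparable on $E$. Together with Step 2 this proves \eqref{eq:goal}.
\end{proof}

\end{document}
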